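\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathfrak}
\newcommand{\bb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\hsupp}{\supp_{\wh X}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{red}{Reduction principle}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
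\newtheorem*{exs}{Example}
\newtheorem*{defs}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Localizations on algebraic stacks]{Classifying localizations of quasi-coherent sheaves on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a quasi-compact, quasi-separated algebraic stack. The tensor localizing subcategories of $\Qcoh(X)$ are shown to correspond to Gabriel filters of ideals, and those of finite type to Thomason subsets of $|X|$. If the stabilizers are unipotent, for instance if $X$ is a scheme or an algebraic space, every localizing subcategory is tensor. All localizing subcategories of finite type, tensor or not, are classified in terms of points of $X$ and simple sheaves on their residual gerbes, provided that $X$ is noetherian, or is of finite type over a ring, or has no stabilizer containing $\bb G_m$. For every affine algebraic group containing $\bb G_m$, a one-point stack with this stabilizer is constructed for which the last classification fails.
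\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gabriel's thesis~\cite{Ga} contains two descriptions of localizing subcategories. For modules over a ring they correspond to certain filters of ideals, now called Gabriel filters. For quasi-coherent sheaves on a noetherian scheme they correspond to subsets closed under specialization.

A topological description survives beyond the noetherian case for localizing subcategories of finite type. Call a subset of a spectral space \emph{Thomason} if it is a union of closed subsets with quasi-compact complements. Building on the affine case, due to Garkusha and Prest~\cite{GP}, Garkusha~\cite{G} proved that supports give a bijection between the tensor localizing subcategories of finite type in $\Qcoh(X)$ and the Thomason subsets of $X$, for every quasi-compact, quasi-separated scheme $X$.

Kanda~\cite{K1,K2} later used the atom spectrum to classify all localizing subcategories on a locally noetherian scheme. Saito~\cite{S} treats tensor subcategories of locally noetherian tensor categories generated by iterated extensions of invertible objects. On the triangulated side, Thomason's theorem~\cite{T} has counterparts for tame stacks (Hall~\cite{Ha}) and for $t$-structures on algebraic spaces (Hrbek--Lank--Pizzirani~\cite{HLP}).

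Garkusha's theorem assumes that $X$ is a scheme, that the subcategories are tensor, and that they are of finite type. Our first result removes the first and third assumptions and determines when the second is superfluous. It needs no noetherian hypothesis, no tameness and no resolution property.

\begin{theo}[Tensor classification]
Let $X$ be a quasi-compact, quasi-separated algebraic stack.
\begin{enumerate}
\item The map $\cc S\mapsto\{I\subseteq\cc O_X\mid\cc O_X/I\in\cc S\}$ is a bijection from the tensor localizing subcategories of $\Qcoh(X)$ to the Gabriel filters of quasi-coherent ideals.
\item The map $\cc S\mapsto\bigcup_{F\in\cc S}\supp_X(F)$ is a bijection from the tensor localizing subcategories of finite type to the Thomason subsets of $|X|$.
\item Suppose $X$ has affine stabilizers. Then all localizing subcategories of $\Qcoh(X)$ are tensor if and only if all stabilizers are unipotent.
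\end{enumerate}
\end{theo}

Thus for schemes and algebraic spaces the word ``tensor'' can be deleted from (1) and (2).

On a general stack, a classification without the tensor condition has to involve representations of stabilizers. Let $i_x:\cc G_x\to X$ be the residual gerbe at $x\in|X|$, and put
$$\wh X=\{(x,\rho)\mid x\in|X|,\ \rho\text{ a simple object of }\Qcoh(\cc G_x)\text{ up to isomorphism}\}.$$
Let $\hsupp(F)$ be the set of pairs $(x,\rho)$ such that some non-zero subsheaf of $i_{x*}\rho$ is a subquotient of $F$. We call $Y\subseteq\wh X$ \emph{Thomason} if it is a union of such supports, and every sheaf of finite type supported in $Y$ is a quotient of a finitely presented sheaf supported in $Y$. If $\Qcoh(X)$ is locally coherent, for instance if $X$ is noetherian, these are just the unions of supports of finitely presented sheaves. If $X$ is an algebraic space, then $\wh X=|X|$ and this is the usual notion. Our main result is the following.

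\begin{theo}[Classification]
Let $X$ be a quasi-compact, quasi-separated algebraic stack. Suppose that $X$ is noetherian, or is of finite type over a commutative ring, or has no stabilizer containing $\bb G_m$. Then
$$Y\mapsto\{F\in\Qcoh(X)\mid\hsupp(F)\subseteq Y\}\quad\text{and}\quad\cc S\mapsto\bigcup_{F\in\cc S}\hsupp(F)$$
are mutually inverse bijections between
\begin{enumerate}
\item the Thomason subsets of $\wh X$,
\item the localizing subcategories of finite type in $\Qcoh(X)$.
\end{enumerate}
\end{theo}

The third case includes all stacks with finite stabilizers, tame or wild. It is the hardest case, and its proof uses a polynomial identity for matrices. One would like to have the theorem for all quasi-compact, quasi-separated stacks. This is false, and for affine stabilizers our condition is the best possible.

\begin{theo}[Optimality]
Let $G$ be an affine group scheme of finite type over an algebraically closed field, and suppose $G$ contains $\bb G_m$. There is a stack $X=[\spec R/G]$ with a single point, whose stabilizer is $G$, and a localizing subcategory of finite type $\cc S\neq\Qcoh(X)$ with $\bigcup_{F\in\cc S}\hsupp(F)=\wh X$.
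\end{theo}

In the last section, part (2) of the Tensor Classification Theorem is extended to quasi-separated stacks which are locally noetherian or are countable unions of quasi-compact open substacks. We do not settle whether it extends to arbitrary schemes.

\section{Localization in Grothendieck categories}

The material of this section is essentially known (cf.~\cite{Ga,H,Kr,K1}). We include the short proofs.

Let $\cc C$ be a Grothendieck category. A full subcategory $\cc S$ is \emph{localizing} if it is closed under subobjects, quotients, extensions and direct sums. We write $t(F)$ for the largest subobject of $F$ in $\cc S$, and call $F$ \emph{torsionfree} if $t(F)=0$. A subobject $K\subseteq F$ is \emph{saturated} if $F/K$ is torsionfree. We identify $\cc C/\cc S$ with the subcategory of $\cc S$-closed objects and denote the localization functor by $F\mapsto F_{\cc S}$. As in~\cite{G}, $\cc S$ is \emph{of finite type} if the inclusion $\cc C/\cc S\to\cc C$ preserves directed sums of subobjects.

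\begin{lem}\label{ft}
The following are equivalent:
\begin{enumerate}
\item $\cc S$ is of finite type;
\item direct limits of torsionfree objects are torsionfree.
\end{enumerate}
If $\cc C$ is locally finitely presented, they are also equivalent to:
\begin{enumerate}
\item[(3)] every finitely generated object in $\cc S$ is a quotient of a finitely presented object of $\cc C$ which lies in $\cc S$.
\end{enumerate}
\end{lem}

\begin{proof}
A subobject of a closed object is closed exactly when it is saturated, so (2) implies (1). Assume (1). Let $P$ be torsionfree and let $(K_j)$ be a directed family of saturated subobjects. Then $K_j=P\cap(K_j)_{\cc S}$ inside $P_{\cc S}$. Hence $P/\bigcup K_j$ embeds in the torsionfree object $P_{\cc S}/\bigcup(K_j)_{\cc S}$. Given a direct system $(F_i)$ of torsionfree objects, apply this to $P=\bigoplus F_i$ and $K_j=\kr(\bigoplus_{i\leq j}F_i\to F_j)$ to get (2).

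Assume (2), and let $P/K\in\cc S$ with $P$ finitely presented. Write $K$ as a directed union of finitely generated subobjects $K_i$. The direct limit of the objects $(P/K_i)/t(P/K_i)$ is a torsionfree quotient of $P/K$, so it vanishes. As $P$ is finitely generated, $P/K_i\in\cc S$ for some $i$. This gives (3). Under (3), an object $F$ is torsionfree if and only if $\Hom(P,F)=0$ for all finitely presented $P\in\cc S$, and (2) follows.
\end{proof}

A non-zero object $M$ is \emph{monoform} if every non-zero morphism from a subobject of $M$ to $M$ is a monomorphism. Non-zero subobjects of $M$ are then monoform, and any two of them have non-zero intersection. Having a common non-zero subobject is therefore an equivalence relation on monoform objects. Its classes are the \emph{atoms} of Storrer~\cite{St} and Kanda~\cite{K1}.

\begin{lem}\label{cocrit}
Let $\cc C$ be locally finitely presented and $\cc S$ of finite type. Every $F\notin\cc S$ has a torsionfree monoform subquotient.
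\end{lem}

\begin{proof}
We may assume $F$ finitely generated. By Lemma~\ref{ft} and Zorn's lemma, $F$ has a maximal proper saturated subobject $K$. Then $M=F/K$ is torsionfree and $M/N\in\cc S$ for all $N\neq0$. If a morphism from a subobject of $M$ to $M$ has non-zero kernel, its image lies in $\cc S$ and so is zero.
\end{proof}

\begin{lem}\label{acc}
Let $M$ be monoform and let $K_0\subseteq V$ be such that $V/K_0$ embeds in $M^n$. The subobjects of $V$ which contain $K_0$ and are intersections of kernels of morphisms $V\to M$ satisfy the ascending chain condition.
\end{lem}

\begin{proof}
Let $E$ be the injective hull of $M$ and $\cc S=\{F\mid\Hom(F,E)=0\}$. Then $M$ is torsionfree, and $M/N\in\cc S$ for $N\neq0$ because $M$ is monoform. So $M_{\cc S}$ is simple and $(V/K_0)_{\cc S}$ has finite length in $\cc C/\cc S$. The subobjects in question are saturated, and a saturated subobject is determined by its localization.
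\end{proof}

\begin{thm}[Herzog~\cite{H}, Krause~\cite{Kr}]\label{hk}
If $\cc C$ is locally coherent, then $\cc S\mapsto\cc S\cap\coh\cc C$ is a bijection from the localizing subcategories of finite type to the Serre subcategories of $\coh\cc C$. The inverse sends a Serre subcategory to the localizing subcategory it generates.
\end{thm}

\section{Strata of algebraic stacks}

Until Section~\ref{nonqc}, $X$ is a quasi-compact, quasi-separated algebraic stack in the sense of~\cite{SP}. All sheaves and ideals are quasi-coherent. Stabilizers are taken at geometric points; they are group schemes of finite type. The support $\supp_X(F)\subseteq|X|$ is the image of the support of $F$ on a smooth atlas. We use the following facts.

\begin{enumerate}
\item[(F1)] (Rydh~\cite[Thm.~A, Cor.~B, C]{R2}.) $X$ is the limit of an inverse system of stacks $X_\lambda$ of finite presentation over $\bb Z$ with affine transition maps. The category $\Qcoh(X)$ is locally finitely presented. Its finitely presented (respectively finitely generated) objects are the sheaves of finite presentation (respectively of finite type).

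\item[(F2)] The space $|X|$ is spectral~\cite[0DQN]{SP}, so its constructible topology is compact. By (F1), the closed subsets with quasi-compact complement are those defined by ideals of finite type.

\item[(F3)] Let $Z_x$ be the reduced closure of $x\in|X|$. Some non-empty open $U\subseteq Z_x$ is a gerbe over $\spec A$ with $A$ a domain, and the generic fibre of $U$ is the residual gerbe $\cc G_x$ (see~\cite[06RC, 06NH]{SP} and~\cite[App.~B]{R1}). The residual gerbe is the unique reduced, locally noetherian one-point stack with a monomorphism to $X$ with image $x$. Sheaves of finite type on $\cc G_x$ are vector bundles and have finite length.

\item[(F4)] Let $j:X'\to X$ be a quasi-compact open immersion, or a base change of $\spec\Frac A\to\spec A$ for a domain $A$. Then $j^*$ is exact and $j^*j_*\cong1$. Hence $\Qcoh(X')\simeq\Qcoh(X)/\kr j^*$, and every localizing subcategory containing $\kr j^*$ is the preimage of one in $\Qcoh(X')$ (see~\cite[Ch.~III]{Ga}). If $X'=X\setminus V(I)$ with $I$ of finite type, $\kr j^*$ consists of the unions of sheaves killed by powers of $I$.
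\end{enumerate}

A \emph{stratum} of $X$ is a locally closed substack $V(I)\setminus V(J)$, where $I,J$ are ideals of finite type. The next statement replaces the induction on open covers used in~\cite{G}.

\begin{red}
Let $\ff P$ be a property of strata of a non-empty $X$. Assume the following.
\begin{enumerate}
\item Every point lies in a stratum $X'$ such that $\ff P$ holds for all strata which are substacks of $X'$.
\item If $X'$ is a stratum, $I\subseteq\cc O_X$ is of finite type, and $\ff P$ holds for $X'\cap V(I)$ and $X'\setminus V(I)$, then $\ff P$ holds for $X'$.
\end{enumerate}
Then $\ff P$ holds for $X$.
\end{red}

\begin{proof}
By (F2), finitely many strata $V(I_k)\setminus V(J_k)$ as in (1) cover $|X|$. Cut $X$ into a closed and an open part by each of the ideals $I_k,J_k$ in turn. Every resulting piece is a substack of one of the chosen strata, so it satisfies $\ff P$. Now apply (2) repeatedly.
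\end{proof}

\begin{defs}
A sheaf $V$ \emph{detects} $X$ if $\Hom(V,F)\neq0$ for every non-zero $F\in\Qcoh(X)$.
\end{defs}

If $V$ detects $X$ and $f:X'\to X$ is affine or a quasi-compact immersion, then $f^*V$ detects $X'$, since $f_*$ kills no non-zero sheaf.

\begin{prop}\label{detect}
If the stabilizer at $x\in|X|$ contains no $\bb G_m$, then $x$ lies in a stratum detected by a vector bundle. If the stabilizer is unipotent, then $x$ lies in a stratum detected by its structure sheaf.
\end{prop}

\begin{proof}
The stabilizer of a geometric point of $X$ is the intersection of the stabilizers of its images in the $X_\lambda$. These form a decreasing directed family of closed subgroups of a group scheme of finite type, so the intersection equals one of them. Strata and detecting sheaves pull back along the affine morphism $X\to X_\lambda$. We may therefore assume that $X$ is of finite presentation over $\bb Z$.

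Take $U\to\spec A$ as in (F3), and put $k=\Frac A$. Then $U$ is a stratum, and $U\otimes_A\bar k=BG$ where $G$ is the stabilizer. Put $H=G$ if $G$ is unipotent and $H=G^0_{\rm red}$ otherwise, so that $G/H$ is finite. A smooth connected affine group without non-trivial tori is unipotent. By Chevalley's structure theorem, $H$ is thus an extension of an abelian variety by a unipotent group $N$. The group $N$ embeds in a group $\bb U_n$ of upper unitriangular matrices (see~\cite{M} for these facts).

All these data are defined over a finite extension of $k$, and they spread out. After inverting a non-zero element of $A$, we obtain a non-zero finite free $A$-algebra $A'$ and flat group schemes $\mathbf N\subseteq\mathbf H\subseteq\mathbf G$ over $A'$ with the following properties: $U\otimes_AA'=B\mathbf G$; the quotient $\mathbf G/\mathbf H$ is finite and flat; $\mathbf N$ is normal in $\mathbf H$ and $\mathbf H/\mathbf N$ is an abelian scheme; and $\mathbf N$ is a closed subgroup of $\bb U_{n,A'}$.

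We claim that $M^{\mathbf H}\neq0$ for every non-zero $\mathbf H$-module $M$. Let $C=\cc O(\mathbf N)/A'$, a flat $A'$-module. The coaction induces $\delta:M\to M\otimes C$ with kernel $M^{\mathbf N}$. The Hopf algebra $\cc O(\bb U_{n,A'})$ is graded by $\deg x_{ij}=j-i$, with $A'$ in degree zero. So the iterated comultiplication $\cc O(\mathbf N)\to C^{\otimes d}$ kills any given element for large $d$. The same then holds for the iterate $M\to M\otimes C^{\otimes d}$ of $\delta$. Since $C$ is flat, $\delta$ cannot be injective, that is, $M^{\mathbf N}\neq0$. The abelian scheme $\mathbf H/\mathbf N$ has only constant functions after any base change, so it acts trivially on $M^{\mathbf N}$. This proves the claim.

The morphism $q:B\mathbf H\to U$ is finite and faithfully flat. For $V=(q_*\cc O)^\vee$ and $F\neq0$ we get
$$\Hom(V,F)=\Gamma(U,q_*q^*F)=(q^*F)^{\mathbf H}\neq0.$$
In the unipotent case $\mathbf H=\mathbf G$, so $V$ is free.
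\end{proof}

\section{Tensor localizing subcategories}

A localizing subcategory $\cc S\subseteq\Qcoh(X)$ is \emph{tensor} if $F\otimes F'\in\cc S$ whenever $F\in\cc S$ and $F'\in\Qcoh(X)$. Recall that Fitting ideals commute with pullback, and that
$$\Ann(F)^r\subseteq\Fitt_0(F)\subseteq\Ann(F)$$
if $F$ is locally generated by $r$ sections.

\begin{prop}\label{key}
Let $\cc S$ be a localizing subcategory of $\Qcoh(X)$ and let $F\in\cc S$ be of finite type. Suppose that $\cc S$ is tensor or that all stabilizers of $X$ are unipotent. Then $\cc S$ contains every sheaf killed by $\Ann(F)$.
\end{prop}

\begin{proof}
Replacing $X$ by $V(\Ann F)$, we may assume $\Ann F=0$, and we must show $\cc S=\Qcoh(X)$. Choose an epimorphism $P\to F$ with $P$ finitely presented. Since $\Fitt_0(F)=0$, the annihilator of the pullback $F|_{X'}$ is nilpotent for every stratum $X'$.

Let ``admissible'' mean ``tensor localizing'' in the first case and ``localizing'' in the second. Say that $X'$ has property $\ff P$ if $\Qcoh(X')$ has no proper admissible subcategory containing $F|_{X'}$. We check the two conditions of the Reduction Principle. In both, $\cc S'\subseteq\Qcoh(X')$ is admissible and contains $F|_{X'}$.

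(1) The Fitting ideals of $P$ show that every point lies in a stratum on which $P$ is locally free. In the second case, Proposition~\ref{detect} lets us assume also that this stratum is detected by its structure sheaf. Both properties pass to any smaller stratum $X'$.

If $\cc O_{X'}$ detects $X'$, every sheaf $E$ on $X'$ has a continuous transfinite filtration whose factors are quotients of $\cc O_{X'}$. Then $E\otimes E'$ has one whose factors are quotients of $E'$. So $\cc S'$ is tensor in both cases, and it contains $(P|_{X'})^\vee\otimes F|_{X'}$. The epimorphism $P\to F$ gives a morphism from $\cc O_{X'}$ to this sheaf with kernel $N=\Ann(F|_{X'})$. Thus $\cc S'$ contains $\cc O_{X'}/N$, and hence all sheaves killed by $N$. As $N$ is nilpotent, $\cc S'=\Qcoh(X')$.

(2) Let $Z=X'\cap V(I)$, and let $j:U\to X'$ be its complement. The sheaves on $Z$ which lie in $\cc S'$ form an admissible subcategory containing $F|_Z$. By $\ff P$ for $Z$, the category $\cc S'$ contains all sheaves killed by $I$, so it contains $\kr j^*$. By (F4) it is the preimage of a localizing subcategory of $\Qcoh(U)$. The latter contains $F|_U$, and it is admissible because $j^*$ is monoidal and essentially surjective. By $\ff P$ for $U$, we get $\cc S'=\Qcoh(X')$.
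\end{proof}

\begin{cor}\label{unip}
If all stabilizers of $X$ are unipotent, every localizing subcategory of $\Qcoh(X)$ is tensor.
\end{cor}

\begin{proof}
Let $F\in\cc S$. Then $F\otimes E$ is the direct limit of the sheaves $F'\otimes E$ with $F'\subseteq F$ of finite type, and $F'\otimes E$ is killed by $\Ann(F')$.
\end{proof}

\begin{defs}
A \emph{Gabriel filter} on $X$ is a set $\ff G$ of ideals of $\cc O_X$ such that
\begin{enumerate}
\item[(G1)] $\cc O_X\in\ff G$, and every ideal containing a member of $\ff G$ is in $\ff G$;
\item[(G2)] if $J\in\ff G$ and $(I:J')\in\ff G$ for all $J'\subseteq J$ of finite type, then $I\in\ff G$.
\end{enumerate}
\end{defs}

Applying (G2) to $I=I'J$ shows that $\ff G$ is closed under products. For an affine scheme we recover the classical notion.

\begin{thm}[Tensor classification]\label{tensor}
\begin{enumerate}
\item The maps $\cc S\mapsto\ff G(\cc S)=\{I\mid\cc O_X/I\in\cc S\}$ and
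$$\ff G\mapsto\cc S(\ff G)=\{F\mid\Ann(F')\in\ff G\text{ for all }F'\subseteq F\text{ of finite type}\}$$
are inverse bijections between the tensor localizing subcategories of $\Qcoh(X)$ and the Gabriel filters on $X$.
\item The maps $\cc S\mapsto\bigcup_{F\in\cc S}\supp_X(F)$ and $W\mapsto\cc S(W)=\{F\mid\supp_X(F)\subseteq W\}$ are inverse bijections between the tensor localizing subcategories of finite type and the Thomason subsets of $|X|$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\cc S$ be tensor. It contains every sheaf killed by a member of $\ff G(\cc S)$. In the situation of (G2), the sheaf $(J+I)/I$ is the union of the sheaves $(J'+I)/I$, which are killed by $(I:J')$. So it lies in $\cc S$. So does $\cc O_X/(J+I)$, and therefore $\cc O_X/I\in\cc S$. Thus $\ff G(\cc S)$ is a Gabriel filter, and $\cc S=\cc S(\ff G(\cc S))$ by Proposition~\ref{key}.

Let $\ff G$ be a Gabriel filter. Since it is closed under products, $\cc S(\ff G)$ consists of the sums of subsheaves killed by members of $\ff G$. So it is closed under subobjects, quotients, direct sums and tensoring with any sheaf, and $\cc O_X/I\in\cc S(\ff G)$ exactly when $I\in\ff G$. For extensions it suffices to treat $F$ of finite type with $F',F/F'\in\cc S(\ff G)$. Put $J=\Ann(F/F')\in\ff G$. If $J'\subseteq J$ is of finite type, then so is $J'F\subseteq F'$, whence $(\Ann F:J')=\Ann(J'F)\in\ff G$. By (G2), $\Ann F\in\ff G$.

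(2) Let $W$ be Thomason. Clearly $\cc S(W)$ is tensor localizing. It contains $\cc O_X/I$ whenever $V(I)\subseteq W$, so the union of its supports is $W$. Let $F\in\cc S(W)$ be of finite type. By (F2), its support lies in some $V(I)\subseteq W$ with $I$ of finite type, so $I^nF=0$ for some $n$. Then $F$ is a quotient of $P/I^nP\in\cc S(W)$ with $P$ finitely presented. By Lemma~\ref{ft}, $\cc S(W)$ is of finite type.

Conversely, let $\cc S$ be tensor of finite type and let $W$ be the union of its supports. By Lemma~\ref{ft}, $W$ is the directed union of the sets $\supp_X(P)=V(\Fitt_0P)$ with $P\in\cc S$ finitely presented. So $W$ is Thomason. By (F2), any $F\in\cc S(W)$ of finite type is killed by a power of one of the ideals $\Fitt_0P$, and hence by a power of $\Ann P$. Proposition~\ref{key} gives $F\in\cc S$. Thus $\cc S=\cc S(W)$.
\end{proof}

\section{The atoms of $\Qcoh(X)$}

For $\xi=(x,\rho)\in\wh X$ put $K_\xi=i_{x*}\rho$. We shall show that, under the hypotheses of the Classification Theorem, these sheaves represent all atoms. For locally noetherian schemes this is due to Kanda~\cite{K2}.

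\begin{lem}\label{push}
Let $j:X'\to X$ be as in \textup{(F4)}.
\begin{enumerate}
\item If $M'$ is monoform on $X'$, then $j_*M'$ is monoform.
\item If $M$ is monoform on $X$ and $M\to j_*j^*M$ is injective, then $j^*M$ is monoform.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N\subseteq j_*M'$ and $0\neq\phi:N\to j_*M'$. By adjunction $j^*\phi\neq0$, so $j^*\kr\phi=0$. By adjunction again, the inclusion $\kr\phi\to j_*M'$ is zero.

(2) Let $N\subseteq j^*M$ and $0\neq\phi:N\to j^*M$. Then $j_*\phi$ induces a morphism $M\cap(j_*\phi)^{-1}(M)\to M$ whose image under $j^*$ is $\phi$. This morphism is non-zero, hence injective. So $\phi$ is injective.
\end{proof}

A sheaf on a closed substack is monoform if and only if its direct image is. So if $i:X'\to X$ is a composite of closed immersions and morphisms as in (F4), then $i_*$ preserves monoform sheaves. We say that a monoform sheaf $M$ on $X$ \emph{lives on} $X'$ if it has a non-zero subsheaf in common with $i_*M'$ for some monoform $M'$. Since $i_*$ is left exact, this notion is transitive.

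By (F3) this applies to $i_x$. In particular, $K_\xi$ is monoform. As $\cc G_x\to Z_x$ is a composite of morphisms as in (F4), we also have:
\begin{equation}\label{exact}
\text{$i_x^*$ is exact on $\Qcoh(Z_x)$, and $i_x^*L=\rho$ whenever $0\neq L\subseteq K_{(x,\rho)}$.}
\end{equation}

Call a non-zero sheaf \emph{prime} if every ideal which kills one of its non-zero subsheaves kills the whole sheaf.

\begin{lem}\label{lives}
Let $M$ be a monoform sheaf on $X$.
\begin{enumerate}
\item If $I$ is an ideal of finite type, $M$ lives on $V(I)$ or on $X\setminus V(I)$.
\item Given a morphism $X\to\spec A$, the ideal $\ff p=\Ann_A(M)$ is prime and $M$ lives on the fibre over $\ff p$.
\item If $M$ has a prime subsheaf, then $M$ lives on a residual gerbe.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $I$ kills a non-zero subsheaf, $M$ lives on $V(I)$. Otherwise no power of $I$ does, so $M\subseteq j_*j^*M$ for the open complement $j$, and Lemma~\ref{push} applies.

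(2) Each $a\in A$ gives an endomorphism of $M$, which is zero or injective. So $\ff p$ is prime, $M$ is a sheaf on $X\otimes_AA/\ff p$, and $M$ embeds in $M\otimes_A\Frac(A/\ff p)$. Apply Lemma~\ref{push}.

(3) We may assume $M$ prime. Replace $X$ by the closed substack defined by the sum of all ideals killing $M$. Now no non-zero ideal kills a non-zero subsheaf of $M$. Consequently a product of non-zero ideals is non-zero. The nilradical is a union of ideals of finite type, which are nilpotent, so $X$ is reduced. It follows that $X$ is also irreducible, say $X=Z_x$.

Take $j:U\to X$ and $A$ as in (F3). As in (1), $M\subseteq j_*j^*M$ and $j^*M$ is monoform. If $0\neq a\in A$ killed $j^*M$, then the non-zero ideal $\cc O_X\cap j_*(a\cc O_U)$ would kill $M$. So $\Ann_A(j^*M)=0$, and by (2) $M$ lives on the generic fibre $\cc G_x$.
\end{proof}

It remains to produce prime subsheaves without a chain condition on ideals. We do this by adapting the staircase argument from the theory of polynomial identities (cf.~\cite{AL}).

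\begin{prop}\label{stair}
If $X$ is detected by a sheaf $V$ of finite type, every monoform sheaf $M$ on $X$ has a prime subsheaf.
\end{prop}

\begin{proof}
We choose morphisms $\phi_1,\phi_2,\ldots:V\to M$ successively, and put
$$K_0=V,\qquad K_i=\kr\phi_1\cap\dots\cap\kr\phi_i,\qquad M_i=\phi_i(K_{i-1}).$$
Start with any $\phi_1\neq0$. Given $\phi_1,\dots,\phi_i$, choose, if possible, a morphism $\phi_{i+1}:V\to M_i$ with $\phi_{i+1}(K_i)\neq0$. All the $M_i$ so obtained are non-zero.

We claim that the process stops. Take a smooth surjection $\spec R\to X$ and an epimorphism from $R^r$ to the pullback of $V$. Composing it with the pullbacks of the $\phi_i$ gives non-zero $R$-linear maps $f_i$ from $R^r$ to the pullback of $M$, with
$$f_{i+1}(R^r)\subseteq f_i\Big(\bigcap_{j<i}\kr f_j\Big).$$
Since $R^r$ is free, there are $a_i\in\End_R(R^r)$ such that
$$f_ia_i=f_{i+1},\qquad f_ja_i=0\quad(j<i).$$
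Let $d=r^2+1$, and suppose $\phi_1,\dots,\phi_{d+1}$ have been chosen. An alternating $R$-multilinear map in $d$ variables on a free module of rank $r^2$ vanishes. Hence
$$\sum_{\sigma\in S_d}\sgn(\sigma)\,f_1a_{\sigma(1)}\cdots a_{\sigma(d)}=0.$$
If $\sigma\neq1$ and $i$ is the least index moved by $\sigma$, then $\sigma(i)>i$ and $f_1a_{\sigma(1)}\cdots a_{\sigma(i)}=f_ia_{\sigma(i)}=0$. So the sum equals $f_1a_1\cdots a_d=f_{d+1}\neq0$. This contradiction proves the claim.

Thus there is an $n$ such that every morphism $V\to M_n$ kills $K_n$. For $0\neq N\subseteq M_n$, let $K(N)$ be the intersection in $\Qcoh(X)$ of the kernels of all morphisms $V\to N$. Then $K(N)\supseteq K_n$, and $V/K_n$ embeds in $M^n$. By Lemma~\ref{acc} we can choose $N$ with $K(N)$ maximal. Then $K(N')=K(N)$ whenever $0\neq N'\subseteq N$.

Let $L$ be the sum of the images of all morphisms $V\to N$. It is non-zero because $V$ detects $X$. If an ideal $J$ kills a non-zero $N'\subseteq L$, then $JV\subseteq K(N')=K(N)$, and so $JL=0$. Thus $L$ is prime.
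\end{proof}

\begin{thm}\label{atoms}
Suppose $X$ is noetherian, or is of finite type over a ring, or has no stabilizer containing $\bb G_m$. Then every monoform sheaf on $X$ has a non-zero subsheaf in common with $K_\xi$ for a unique $\xi\in\wh X$.
\end{thm}

\begin{proof}
By~\eqref{exact}, a non-zero $L\subseteq K_{(x,\rho)}$ determines $x$, as the generic point of its support, and also $\rho$. This gives uniqueness. Every non-zero sheaf on $\cc G_x$ has a simple subsheaf. For existence it is therefore enough to show that each monoform $M$ lives on a residual gerbe. Note that, by (F3), the residual gerbes of a stratum or of a fibre are residual gerbes of $X$.

If $X$ is noetherian, choose an ideal maximal among those which kill a non-zero subsheaf of $M$. Such a subsheaf is prime, and Lemma~\ref{lives}(3) applies. If $X$ is of finite type over a ring, the fibres are noetherian, and Lemma~\ref{lives}(2) reduces us to the previous case.

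Suppose no stabilizer contains $\bb G_m$. Apply the Reduction Principle to the property ``every monoform sheaf lives on a residual gerbe''. Its first condition holds by Propositions~\ref{detect} and~\ref{stair} and Lemma~\ref{lives}(3). The second holds by Lemma~\ref{lives}(1).
\end{proof}

\section{The classification theorem}

Let $E_\xi$ be the injective hull of $K_\xi$. The definition of the support in $\wh X$ can be restated as
$$\hsupp(F)=\{\xi\in\wh X\mid\Hom(F,E_\xi)\neq0\}.$$
So $\cc S(Y)=\{F\mid\hsupp(F)\subseteq Y\}$ is localizing for every $Y\subseteq\wh X$. For a localizing subcategory $\cc S$, put $Y(\cc S)=\bigcup_{F\in\cc S}\hsupp(F)$.

\begin{thm}[Classification]\label{class}
Suppose $X$ is noetherian, or is of finite type over a ring, or has no stabilizer containing $\bb G_m$. Then $Y\mapsto\cc S(Y)$ and $\cc S\mapsto Y(\cc S)$ are inverse bijections between the Thomason subsets of $\wh X$ and the localizing subcategories of finite type in $\Qcoh(X)$.
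\end{thm}

\begin{proof}
If $Y$ is Thomason, $\cc S(Y)$ is of finite type by Lemma~\ref{ft}, and $Y(\cc S(Y))=Y$ since $Y$ is a union of supports.

Let $\cc S$ be of finite type and $Y=Y(\cc S)$. Clearly $\cc S\subseteq\cc S(Y)$. Let $F\notin\cc S$. By Lemma~\ref{cocrit} and Theorem~\ref{atoms}, $F$ has a non-zero torsionfree subquotient $L$ which embeds in some $K_\xi$. Then $\xi\in\hsupp(F)$. Since $K_\xi$ is monoform, $L$ is essential in $E_\xi$. So $E_\xi$ is torsionfree, which means $\xi\notin Y$. Hence $F\notin\cc S(Y)$. We conclude that $\cc S=\cc S(Y)$, and $Y$ is Thomason by Lemma~\ref{ft}.
\end{proof}

To compare this with Theorem~\ref{tensor}, let $\pi:\wh X\to|X|$ be the projection. Then $\pi(\hsupp(F))=\supp_X(F)$. Indeed, one inclusion follows from~\eqref{exact}. For the other, let $x\in\supp_X(F')$ with $F'\subseteq F$ of finite type. By Nakayama's lemma $i_x^*F'$ has a simple quotient $\rho$, which gives a non-zero morphism $F'\to K_{(x,\rho)}$. It follows that $\cc S(\pi^{-1}W)=\cc S(W)$ for $W\subseteq|X|$. So the tensor subcategories in Theorem~\ref{class} correspond to the preimages of the Thomason subsets of $|X|$.

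\begin{cor}
Let $X$ be as in Theorem~\ref{class}, with $\Qcoh(X)$ locally coherent. The Thomason subsets of $\wh X$ are exactly the unions of supports of finitely presented sheaves. They are in bijection with the Serre subcategories of $\coh(X)$.
\end{cor}

\begin{proof}
By Theorem~\ref{hk}, a localizing subcategory $\cc S$ is of finite type if and only if it is generated by finitely presented sheaves $P_i$. In that case $Y(\cc S)=\bigcup_i\hsupp(P_i)$. Now combine Theorems~\ref{class} and~\ref{hk}.
\end{proof}

\begin{exs}
Let $X=[\bb A^1_k/\bb G_m]$, so that sheaves are graded $k[t]$-modules with $\deg t=1$. Then $\wh X=\{\eta\}\sqcup\bb Z$, where $K_\eta=k[t,t^{-1}]$ and $K_n$ is $k$ placed in degree $n$. A free module on a generator of degree $n$ has support $\{\eta\}\cup\{m\mid m\geq n\}$. The Thomason subsets are thus the subsets of $\bb Z$, together with the sets $\{\eta\}\cup B$ where $B\subseteq\bb Z$ contains all large integers. Only three of them give tensor subcategories.
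\end{exs}

The next statement, together with Corollary~\ref{unip} and Theorem~\ref{tensor}, completes the proof of the first theorem of the introduction.

\begin{prop}
If some stabilizer $G$ of $X$ is affine and not unipotent, $\Qcoh(X)$ has a localizing subcategory which is not tensor.
\end{prop}

\begin{proof}
Let $x$ be the point in question. The morphism $p:BG\to\cc G_x$ is affine and flat, so every simple $G$-module $\sigma$ is a quotient of $p^*p_*\sigma$. If $\cc O$ were the only simple sheaf on $\cc G_x$, every such $\sigma$ would be trivial and $G$ would be unipotent. So there is a simple $\rho\not\cong\cc O$. By~\eqref{exact}, $\cc S=\cc S(\wh X\setminus\{(x,\cc O)\})$ contains $K_{(x,\rho)}$. Evaluation gives a non-zero morphism $K_{(x,\rho)}\otimes K_{(x,\rho^\vee)}\to K_{(x,\cc O)}$, so this tensor product is not in $\cc S$.
\end{proof}

\section{Stabilizers containing $\bb G_m$}

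In this section $G$ is an affine group scheme of finite type over an algebraically closed field $k$, and $G$ contains $\bb G_m$. Let $T\neq1$ be a maximal torus of $H=G^0_{\rm red}$. Every character of $T$ is a weight of $\cc O(G)$, hence of some simple $G$-module. Every simple module embeds in $\cc O(G)$, which has countable dimension. So the simple modules can be listed as $\sigma_1,\sigma_2,\ldots$

\begin{lem}\label{far}
For finite-dimensional $G$-modules $W,W'$ there is a finite-dimensional $G$-module $V$, with non-trivial action of $T$, such that $V\otimes W$ and $W'$ have no common composition factor.
\end{lem}

\begin{proof}
Suppose $k$ has characteristic $0$. We may assume $W,W'$ semisimple. Take a simple $V$ with a non-zero weight which is not a weight of $W'\otimes W^\vee$. Then $\Hom_G(V\otimes W,W')=0$, and $V\otimes W$ is semisimple by Chevalley's theorem on tensor products.

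Suppose $k$ has characteristic $p$. The quotient $G'$ of $G$ by a sufficiently large Frobenius kernel is smooth, and $H$ maps onto $G'^0$. Choose a simple $G'$-module $V_0$ on which $T$ acts non-trivially. By Clifford's theorem, $V_0|_H$ is a sum of non-trivial simple modules. Let $V=V_0^{[r]}$ be the Frobenius twist, obtained by raising matrix entries to the power $p^r$.

We now argue as in Steinberg's tensor product theorem. Let $L$ be a simple summand of $V_0|_H$ and $W_1$ a composition factor of $W|_H$. As $H$ is smooth and connected, its distribution algebra maps onto $\End_k(W_1)$. This algebra is the union of those of the Frobenius kernels $H_r$ (see~\cite[I.7, I.9]{J}). So $W_1$ is simple over $H_r$ for large $r$. Since $H_r$ acts trivially on $L^{[r]}$, every $H$-submodule of $L^{[r]}\otimes W_1$ has the form $L'\otimes W_1$ with $L'$ an $H$-submodule of the simple module $L^{[r]}$. Thus the modules $L^{[r]}\otimes W_1$ are the composition factors of $(V\otimes W)|_H$.

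Each $L$ has a weight $\chi\neq0$, for otherwise $H$ would act on it through a unipotent group. So $L^{[r]}\otimes W_1$ has a weight $p^r\chi+\mu$ with $\mu$ a weight of $W$. For large $r$ this is not a weight of $W'$.
\end{proof}

\begin{thm}[Optimality]
There is a stack $X=[\spec R/G]$ with $X_{\rm red}=BG$ and a localizing subcategory of finite type $\cc S\neq\Qcoh(X)$ such that $Y(\cc S)=\wh X$.
\end{thm}

\begin{proof}
Given $G$-modules $V_i$, regard $k\oplus V_i$ as an algebra with $V_i^2=0$, and put $R_n=\bigotimes_{i\leq n}(k\oplus V_i)$. By Lemma~\ref{far} we can choose finite-dimensional $V_1,V_2,\ldots$, with non-trivial action of $T$, so that for all $n$
\begin{equation}\label{sparse}
\text{$V_{n+1}\otimes R_n\otimes(\sigma_1\oplus\dots\oplus\sigma_n)$ and $R_n$ share no composition factor.}
\end{equation}
This condition is preserved on passing to a subsequence of the $V_i$. Fix a basis of the cocharacter lattice of $T$. For each $i$, some basis element or its inverse has a positive weight on $V_i$. So we may assume that a single cocharacter $\lambda$ has a positive weight on every $V_i$. Write $h(M)$ for the largest weight of $\lambda$ on a finite-dimensional module $M\neq0$. Then $h(V_i)\geq1$ and $h(M\otimes M')=h(M)+h(M')$.

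Let $R=\bigcup R_n$ and $X=[\spec R/G]$. Then $X_{\rm red}=BG$ and $\wh X=\{\sigma_1,\sigma_2,\ldots\}$. The ring $R$ is free over each artinian ring $R_n$, so it is coherent. Hence $\Qcoh(X)$ is locally coherent. Choose positive integers $n_j>h(\sigma_j)$, and let $\cc S$ be the localizing subcategory generated by the finitely presented sheaves
$$F_j=\sigma_j\otimes_kR/(V_1,\dots,V_{n_j}),\qquad j\geq1.$$
It is of finite type by Theorem~\ref{hk}. Since $\sigma_j$ is a quotient of $F_j$, we have $Y(\cc S)=\wh X$.

Suppose $\cc O_X\in\cc S$. By Theorem~\ref{hk}, $\cc O_X$ lies in the Serre subcategory generated by $F_1,\dots,F_m$ for some $m$. So every composition factor of the $G$-module $R$ occurs in one of $F_1,\dots,F_m$. Take $l\geq\max(m,n_1,\dots,n_m)$, and a composition factor $\tau$ of $V_1\otimes\dots\otimes V_l\subseteq R_l$ with $h(\tau)=\sum_{i\leq l}h(V_i)$. Then $\tau$ occurs in
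$$M=\sigma_j\otimes\bigotimes_{i\in B}V_i$$
for some $j\leq m$ and some finite set $B$ of integers greater than $n_j$.

If $B$ is non-empty with largest element $n+1>l$, then $M\subseteq V_{n+1}\otimes R_n\otimes\sigma_j$ with $j\leq n$, and $\tau$ occurs in $R_n$. This contradicts~\eqref{sparse}. Otherwise $B\subseteq\{n_j+1,\dots,l\}$, and
$$h(M)\leq h(\sigma_j)+\sum_{n_j<i\leq l}h(V_i)<\sum_{i\leq l}h(V_i)=h(\tau),$$
which is again impossible. So $\cc O_X\notin\cc S$.
\end{proof}

\section{Stacks which are not quasi-compact}\label{nonqc}

Now let $X$ be a quasi-separated algebraic stack. Call $W\subseteq|X|$ \emph{locally Thomason} if $W\cap|U|$ is Thomason in $|U|$ for every quasi-compact open $U$. For an ideal $I$ of finite type, write $F[I]$ for the subsheaf of $F$ killed by $I$.

\begin{thm}
Suppose $X$ is quasi-separated, and is either locally noetherian or a countable union of quasi-compact open substacks. Then $W\mapsto\cc S(W)$ is a bijection from the locally Thomason subsets of $|X|$ to the tensor localizing subcategories of finite type in $\Qcoh(X)$.
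\end{thm}

\begin{proof}
Let $W$ be locally Thomason. On a quasi-compact open $U$, the torsion functor of $\cc S(W\cap|U|)$ is $F\mapsto\bigcup F[J]$, where $J$ runs over the ideals of finite type with $V(J)\subseteq W$. These functors commute with direct limits and, by (F2), with restriction to smaller quasi-compact opens. They glue to the torsion functor of $\cc S(W)$, so $\cc S(W)$ is of finite type by Lemma~\ref{ft}. It is clearly tensor. It determines $W$, because $\cc O_{Z_x}\in\cc S(W)$ exactly when $x\in W$.

For the converse, let $j:U\to X$ be a quasi-compact open and let $J$ be the reduced ideal of its complement. There is an ideal $I\subseteq J$ of finite type with $I|_U=\cc O_U$, so that $V(I)=X\setminus U$. In the locally noetherian case take $I=J$. Otherwise exhaust $X$ by quasi-compact opens $U=U_0\subseteq U_1\subseteq\cdots$ and proceed step by step. By (F1), a subsheaf of finite type of $J|_{U_n}$ is the restriction of a subsheaf of finite type of $J|_{U_{n+1}}$.

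Let $\cc S$ be tensor of finite type and let $M$ be torsionfree. If $M[I^n]\subseteq N\subseteq M$ and $N/M[I^n]\in\cc S$, then $I^nN$ is a quotient of $I^n\otimes(N/M[I^n])\in\cc S$, so $I^nN=0$. Thus $M/M[I^n]$ is torsionfree. By Lemma~\ref{ft} so is the direct limit of these sheaves, which is the image of $M$ in $j_*j^*M$. This image is essential, so $j_*j^*M$ is torsionfree.

Put $\cc S_U=\{F|_U\mid F\in\cc S\}$, and let $\cc F_U$ be the class of sheaves $N$ on $U$ with $j_*N$ torsionfree. By adjunction $\Hom(\cc S_U,\cc F_U)=0$. Every sheaf on $U$ has the form $F|_U$, and so is an extension of $(F/t(F))|_U\in\cc F_U$ by $t(F)|_U\in\cc S_U$. Hence $(\cc S_U,\cc F_U)$ is a torsion pair. The class $\cc S_U$ is closed under subobjects and under tensoring with any sheaf. The class $\cc F_U$ is closed under direct limits, because $j_*$ commutes with them. So $\cc S_U$ is a tensor localizing subcategory of finite type.

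Let $W$ be the union of the supports of the sheaves in $\cc S$. By Theorem~\ref{tensor}, $W\cap|U|$ is Thomason and $\cc S_U=\cc S(W\cap|U|)$. If $F\in\cc S(W)$, then $(F/t(F))|_U$ lies in $\cc S_U\cap\cc F_U=0$ for every $U$. Hence $F\in\cc S$, and $\cc S=\cc S(W)$.
\end{proof}

\begin{rem}
Quasi-separatedness cannot be dropped from Corollary~\ref{unip}. Let $k$ have characteristic $0$, and let $X=\bb A^1_k/\bb Z$ be the quotient by translations, a quasi-compact algebraic space. Then $\Qcoh(X)$ is the category of modules over the noetherian domain $\Lambda=k[t]\rtimes\bb Z$. The torsion $\Lambda$-modules form a proper localizing subcategory of finite type. It contains $\cc O_X=k[t]$, so it is not tensor.
\end{rem}

\end{document}
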